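\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Powers of sums via the Koszul complex]{Depth and regularity of powers of sums via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ and $J$ be homogeneous ideals of two polynomial rings in disjoint sets of variables. Nguyen and Vu computed the depth and regularity of every power of $I+J$ when the ground field has characteristic zero or both ideals are monomial. We give a short proof of their theorem from first principles. It consists of an explicit way of writing Koszul cycles as boundaries, followed by one short exact sequence. No induction is needed, and no free resolution of an ideal is constructed.
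\end{abstract}

\maketitle

\section{Introduction}

Let $R$ and $S$ be standard graded polynomial rings over a field $k$, and let $I\subseteq R$ and $J\subseteq S$ be non-zero proper homogeneous ideals. The depth of $R/I^s$ is constant for large $s$ by Brodmann \cite{Br}, and its regularity is linear for large $s$ by Cutkosky--Herzog--Trung \cite{CHT} and Kodiyalam \cite{K}. Exact formulas that hold for every $s$ are much rarer.

One such formula concerns the \emph{mixed sum} $P=I+J$ in $T=R\otimes_k S$. H\`a, N.V. Trung and T.N. Trung \cite[Theorem 2.4]{HTT} bounded the depth and regularity of $T/P^s$ by means of the powers of $I$ and $J$. Nguyen and Vu then showed that these bounds are attained in two large cases. The aim of this note is a simpler proof of their result.

\begin{thm}[Nguyen--Vu {\cite[Theorem 1.1]{NV}}]
\label{thm_main}
If $\chara k=0$, or if both $I$ and $J$ are monomial, then the following hold for every $s\ge 1$.
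\begin{enumerate}[\quad\rm(i)]
\item $\depth T/P^s$ equals
\[
\min_{\substack{1\le i\le s-1\\ 1\le j\le s}}\left\{\depth R/I^{s-i}+\depth S/J^i+1,\ \depth R/I^{s-j+1}+\depth S/J^j\right\}.
\]
\item $\reg T/P^s$ equals
\[
\max_{\substack{1\le i\le s-1\\ 1\le j\le s}}\left\{\reg R/I^{s-i}+\reg S/J^i+1,\ \reg R/I^{s-j+1}+\reg S/J^j\right\}.
\]
\end{enumerate}
For $s=1$, the terms indexed by $i$ are absent.
\end{thm}

We keep the key idea of \cite{NV}, namely that the formulas come from the vanishing of the maps $\Tor^R_i(k,I^s)\to\Tor^R_i(k,I^{s-1})$. What we simplify is both the proof of this vanishing and the way it is used.

In characteristic zero, the vanishing is due to Ahangari Maleki \cite[Proposition 3.5]{A}. It is deduced there from Herzog's theorem \cite{He}, which describes a basis of Koszul homology through Jacobians of the entries of a minimal free resolution. For monomial ideals it is \cite[Theorem 4.5]{NV}, proved with the Taylor resolution, a criterion of Eliahou and Kervaire \cite{EK}, and an inductively constructed map between generating sets. Another route to the monomial case is the description of Koszul cycles by Herzog and Ahangari Maleki \cite{HA}. Our argument needs no description of the cycles. An arbitrary homogeneous cycle $z$ is the boundary of $dz/\deg z$ in the first case, and of $(e_i\wedge z)/x_i$ in the second.

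To pass from $I$ and $J$ to $P^s$, Nguyen and Vu run an induction through Betti splittings, in the sense of \cite{FHV}, of the auxiliary ideals $I^rP^s$. H\`a, Nguyen, Trung and Trung \cite[Sections 4 and 5]{HNTT} later treated general filtrations by adding the summands $I^{s-i}J^i$ one at a time, relying on the same vanishing criteria as \cite{NV}. We replace these recursions by a single exact sequence, from which the two families of terms in Theorem \ref{thm_main} can be read off.

Section \ref{sect_background} lists the textbook facts that we assume. The vanishing is proved in Section \ref{sect_Tor}, and the theorem in Section \ref{sect_powers}. The sources of the individual ideas are given in remarks after the proofs.

\section{Background}
\label{sect_background}

General references for this section are \cite{BH} and \cite{EG}. Write $R=k[x_1,\ldots,x_n]$. The Koszul complex $K=K^R$ is the exterior algebra over $R$ on $e_1,\ldots,e_n$. Its differential $\partial$ is the $R$-linear antiderivation with $\partial e_i=x_i$. We give $x_i$ and $e_i$ internal degree $1$.

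For a finitely generated graded $R$-module $M\neq 0$, we have $\Tor^R_p(k,M)=H_p(M\otimes_R K)$ and
\[
\pd M=\max\{p:\Tor^R_p(k,M)\ne0\},\quad
\reg M=\max\{m-p:\Tor^R_p(k,M)_m\ne0\}.
\]
For an ideal $L$, the complex $L\otimes_R K$ is the subcomplex $LK$ of $K$. If $L$ is homogeneous, non-zero and proper, then
\begin{equation}
\label{eq_quotient}
\pd L=\dim R-1-\depth R/L,\qquad \reg L=\reg R/L+1\ge 1,
\end{equation}
the first equality being the Auslander--Buchsbaum formula.

Let $N\neq 0$ be a finitely generated graded $S$-module. Since $K^T=K^R\otimes_k K^S$, the K\"unneth formula gives a bigraded isomorphism, natural in $M$ and $N$,
\begin{equation}
\label{eq_Kunneth}
\Tor^T(k,M\otimes_k N)\cong \Tor^R(k,M)\otimes_k\Tor^S(k,N).
\end{equation}
In particular, $\pd$ and $\reg$ are additive on tensor products over $k$.

We identify $I^a\otimes_k J^b$ with the ideal $I^aJ^b$ of $T$, where $I^0=R$ and $J^0=S$. Extending $k$-bases of $I^a$ and $J^b$ to bases of $R$ and $S$ shows the familiar identity (cf.\ \cite[Lemma 1.1]{HT})
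\begin{equation}
\label{eq_intersection}
I^aT\cap J^bT=(I^a\otimes_k S)\cap(R\otimes_k J^b)=I^aJ^b.
\end{equation}

\section{Maps of Tor}
\label{sect_Tor}

\begin{lem}
\label{lem_vanishing}
If $\chara k=0$ or $I$ is monomial, then for every $s\ge1$ the inclusion $I^s\subseteq I^{s-1}$ induces the zero map on $\Tor^R(k,-)$.
\end{lem}

\begin{proof}
Given a non-zero homogeneous cycle $z\in I^sK$, we must find $w\in I^{s-1}K$ with $\partial w=z$. The internal degree $m$ of $z$ is positive, since $I$ is proper.

\textsf{Case 1}: $\chara k=0$. Let $d$ be the de Rham differential of $K$, that is, the $k$-linear antiderivation with $dx_i=e_i$ and $de_i=0$. Then $\partial d+d\partial$ is a derivation that fixes every $x_i$ and every $e_i$, so it is multiplication by $m$ in internal degree $m$. Hence $\partial(dz)=mz$. The product rule gives $d(I^sK)\subseteq I^{s-1}K$, so we can take $w=dz/m$.

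\textsf{Case 2}: $I$ is monomial. The complex $I^sK$ is $\Z^n$-graded with $\deg e_i=\deg x_i$, so we may assume that $z$ has a multidegree $(a_1,\ldots,a_n)\ne0$. Choose $i$ with $a_i>0$. Each term of $z$ contains $e_i$ or is divisible by $x_i$, so $e_i\wedge z=x_iw$ for some $w\in K$. Dividing a monomial of $I^s$ by a variable affects just one of its $s$ factors from $I$, so $w\in I^{s-1}K$. Finally $x_i\,\partial w=\partial(e_i\wedge z)=x_iz$, and therefore $\partial w=z$.
\end{proof}

\begin{rem}
Both devices are classical. The identity in Case 1 is Cartan's formula for the Euler vector field, which is the usual way to compute the de Rham cohomology of a graded ring; see for instance \cite[Proposition 2.7]{KL}. In homological degree zero it reduces to Euler's identity, as used for symbolic squares by Eisenbud and Mazur \cite{EM}. In the language of upper Koszul simplicial complexes \cite[Chapter 1]{MS}, Case 2 says that the complex of $I^{s-1}$ in a given non-zero multidegree contains a cone over that of $I^s$.
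\end{rem}

\section{Powers of mixed sums}
\label{sect_powers}

\subsection{An exact sequence}
Fix $s\ge1$ and put
\[
A=\bigoplus_{i=0}^{s}I^{s-i}J^i,\qquad B=\bigoplus_{j=1}^{s}I^{s-j+1}J^j.
\]
The $j$th summand of $B$ lies in both the $(j-1)$st and the $j$th summand of $A$.

\begin{lem}
\label{lem_sequence}
There is an exact sequence of graded $T$-modules
\[
0\longrightarrow B\xrightarrow{\ \varphi\ }A\xrightarrow{\ \pi\ }P^s\longrightarrow0,
\]
where $\pi(a_0,\ldots,a_s)=a_0+\cdots+a_s$ and
\[
\varphi(b_1,\ldots,b_s)=(b_1,\,b_2-b_1,\,\ldots,\,b_s-b_{s-1},\,-b_s).
\]
\end{lem}

\begin{proof}
Clearly $\varphi$ is injective, $\pi$ is surjective, and $\pi\varphi=0$. If $a_0+\cdots+a_s=0$, then for $1\le j\le s$ set
\[
b_j=a_0+\cdots+a_{j-1}=-(a_j+\cdots+a_s).
\]
The first expression lies in $I^{s-j+1}T$ and the second in $J^jT$. Thus $b_j\in I^{s-j+1}J^j$ by \eqref{eq_intersection}, and $\varphi(b_1,\ldots,b_s)=(a_0,\ldots,a_s)$.
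\end{proof}

\subsection{Depth and regularity}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Up to sign, each non-zero component of $\varphi$ is $\iota\otimes\id$ or $\id\otimes\iota$, where $\iota$ is the inclusion between two consecutive powers of $I$ or of $J$. By Lemma \ref{lem_vanishing} and \eqref{eq_Kunneth}, the map $\varphi$ is zero on $\Tor^T(k,-)$. Lemma \ref{lem_sequence} therefore gives, for all $p$, exact sequences of graded vector spaces
\begin{equation}
\label{eq_Tor}
0\to\Tor^T_p(k,A)\to\Tor^T_p(k,P^s)\to\Tor^T_{p-1}(k,B)\to0.
\end{equation}
Hence $\pd P^s=\max\{\pd A,\pd B+1\}$ and $\reg P^s=\max\{\reg A,\reg B-1\}$. By additivity on tensor products, this reads
\begin{align*}
\pd P^s&=\max_{0\le i\le s,\ 1\le j\le s}\left\{\pd I^{s-i}+\pd J^i,\ \pd I^{s-j+1}+\pd J^j+1\right\},\\
\reg P^s&=\max_{0\le i\le s,\ 1\le j\le s}\left\{\reg I^{s-i}+\reg J^i,\ \reg I^{s-j+1}+\reg J^j-1\right\}.
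\end{align*}
Now $I^0$ and $J^0$ have projective dimension and regularity $0$, while $\reg I$ and $\reg J$ are at least $1$. So in both lines the term $i=0$ is at most the term $j=1$, and the term $i=s$ is at most the term $j=s$. Discard $i=0$ and $i=s$. All remaining ideals are non-zero and proper, and substituting \eqref{eq_quotient}, with $\dim T=\dim R+\dim S$, turns the two lines into (i) and (ii).
\end{proof}

\begin{rem}
Lemma \ref{lem_sequence} merges into one sequence the Mayer--Vietoris sequences of partial sums used in \cite[Section 4]{HNTT}. It can be seen as a cellular resolution supported on a path. Resolutions of this shape were constructed for multiplier ideals of sums by Jow and Miller \cite{JM}.
\end{rem}

\begin{rem}
The proof determines all graded Betti numbers of $P^s$. For a module $M$, let $F(M)=\sum_{p,m}\dim_k\Tor_p(k,M)_m\,t^pu^m$, with Tor taken over the relevant polynomial ring. Under the hypotheses of Theorem \ref{thm_main}, \eqref{eq_Kunneth} and \eqref{eq_Tor} give
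\[
F(P^s)=\sum_{i=0}^sF(I^{s-i})F(J^i)+t\sum_{j=1}^sF(I^{s-j+1})F(J^j).
\]
\end{rem}

\begin{rem}
The hypothesis on $k$ or on the ideals enters only through Lemma \ref{lem_vanishing}. It cannot be dropped from that lemma: Nguyen and Tran \cite[Example 3.9]{NT} found an ideal in characteristic $2$ for which $I^2\subseteq I$ induces a non-zero map on Tor. We make no claim about the formulas of Theorem \ref{thm_main} for arbitrary ideals in positive characteristic.
\end{rem}

\end{document}
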